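\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ec}{\mathsf{e}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Chaos in the spin-orbit problem: all eccentricities and all asphericities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the spin-orbit equation, which governs the planar rotation of a satellite on a Keplerian ellipse, has transversal homoclinic orbits for every eccentricity in $(0,1)$ and every nonzero asphericity. They occur at all but finitely many of the resonances $m:2$. The equation therefore has a horseshoe and no analytic first integral, except in its two classical integrable cases. We do not assume that any parameter is small, and we use no numerical computations. The proof shows that at high resonances the period map approaches a variant of the standard map on a wide complex strip, and that such convergence, at any rate, forces transversality.
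\end{abstract}

\textbf{AMS classification numbers:} 37J30, 37C29, 37D10, 70F15

\section{Introduction}

The spin-orbit equation, also known as the Beletsky equation \cite{Bel}, is the basic model for the rotation of moons, planets and artificial satellites. It underlies the theory of capture into resonance \cite{GP}, and it was the starting point for the prediction by Wisdom, Peale and Mignard \cite{WPM} that Hyperion rotates chaotically. It has two parameters, the eccentricity of the orbit and the asphericity of the body. When one of them vanishes the equation is integrable. The question is whether it is chaotic in all the remaining cases.

The existing proofs are of two kinds. Perturbative arguments start from an integrable case. In this way Burov \cite{Bur} established splitting of separatrices and non-integrability for small eccentricities. Computer assisted arguments work far from integrability, but only near the parameters for which the computation is made. Such proofs were given by Kirchgraber, Manz and Stoffer \cite{KMS} for a dumbbell satellite, and by Gierzkiewicz and Zgliczy\'nski \cite{GZ} for the parameters of Hyperion. Neither kind of argument covers the whole parameter set.

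We keep both parameters fixed and arbitrary, and use the order of the resonance as the large parameter. The price is that the resonances we look at are exponentially thin. The splitting of their separatrices should be exponentially small with respect to this width, and it is not accessible to first order perturbation theory.

The paper has two main components.

The first is a criterion for transversality. It applies to sequences of exact maps that approach the standard map, or a one parameter deformation of it, in a complex domain. It requires no rate of convergence, no expansion in the small parameter and no reversibility. We never estimate the splitting on the real line. We bound the number of complex intersections of the separatrices, and this leaves no room for a tangency.

The second is a construction of coordinates in which the period map of the spin-orbit equation satisfies the criterion. It rests on the singularity of the Kepler motion in complex time, which is present for every positive eccentricity.

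As far as we know, this gives the first proof of chaos, and of real analytic non-integrability, for all non-trivial parameters of the model. The result concerns high resonances. It gives no explicit threshold for their order, and makes no claim about the synchronous resonance.

Several of our tools come from earlier work. The standard map as a local model of a chain of resonances is due to Chirikov \cite{Ch}. Lazutkin \cite{Laz} discovered that its splitting is governed by the semistandard map, and Gelfreich \cite{Gel} proved the resulting asymptotic formula. The use of the Borel transform for the semistandard map, and the positivity argument in Lemma \ref{lem:borel}, go back to Hakim and Mallick \cite{HM} and Suris \cite{Sur}; see also \cite{GS}. Capi\'nski and Zgliczy\'nski \cite{CZ} enclose invariant manifolds as graphs by means of cone conditions, and read transversality from the difference of the graphs without Melnikov integrals. We use a holomorphic variant of this technique. Integrating different Fourier modes from different vertices of a complex polygon is a common device in the theory of exponentially small splitting; see for instance \cite{BFGS}. We prove these ingredients in the form in which we need them.

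Section \ref{sec:prelim} collects three technical lemmas, whose proofs are in the appendix. In section \ref{sec:criterion} we state and prove the criterion. In section \ref{sec:verif} we verify its assumptions for the spin-orbit equation. Before that, we formulate the results and sketch the argument.

\subsection{The setup}

Let $\ec\in[0,1)$ be the eccentricity. The semimajor axis of the orbit is $1$ and its period is $2\pi$. The radius $r(t)$ and the true anomaly $f(t)$, with $f(0)=0$, are given by
\begin{equation}
t=E-\ec\sin E,\qquad r=1-\ec\cos E,\qquad re^{\pm if}=\cos E-\ec\pm i\nu\sin E, \label{eq:kepler}
\end{equation}
where $\nu=\sqrt{1-\ec^2}$. They satisfy $\dot f=\nu/r^2$. The spin-orbit equation is
\begin{equation}
\ddot\vartheta+\frac{\alpha}{2r(t)^3}\sin\big(2\vartheta-2f(t)\big)=0. \label{eq:spin-orbit}
\end{equation}
Here $\vartheta$ is the angle of rotation and $\alpha=3(I_2-I_1)/I_3$ is the asphericity. The $I_j$ are the principal moments of inertia, and the third axis is normal to the orbit. We allow any $\alpha\in\mathbb R$. Let $P$ be the map from time $0$ to time $2\pi$, acting on the cylinder $(\vartheta,\dot\vartheta)\in(\mathbb R/\pi\mathbb Z)\times\mathbb R$.

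\begin{theorem}\label{th:main}
Let $0<\ec<1$ and $\alpha\neq0$. There exists $n_0=n_0(\ec,\alpha)$ such that for every integer $m$ with $|m|\ge n_0$ equation (\ref{eq:spin-orbit}) has a solution with
\[
\vartheta(t+2\pi)=\vartheta(t)+\pi m,
\]
which gives a hyperbolic fixed point of $P$. Each of the two branches of the unstable manifold of this point intersects its stable manifold transversally along at least two orbits.
\end{theorem}

\begin{corollary}\label{cor:main}
For $0\le\ec<1$ and $\alpha\in\mathbb R$ the following are equivalent:
\begin{enumerate}
\item $\ec\alpha\neq0$.
\item An iterate of $P$ has a compact hyperbolic set on which it is conjugate to the full shift on two symbols.
\item $P$ has positive topological entropy on some compact invariant set.
\item Equation (\ref{eq:spin-orbit}) has no non-constant real analytic first integral $G(\vartheta,\dot\vartheta,t)$ which is $2\pi$-periodic in $t$.
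\end{enumerate}
\end{corollary}

\begin{remark}
For a rigid body rotating in space under the gravity gradient torque, the motions with a given principal axis normal to the orbit form an invariant manifold governed by (\ref{eq:spin-orbit}). Unless $I_1=I_2=I_3$, this axis can be chosen so that $\alpha\ne0$. Hence every such body, on every non-circular Keplerian ellipse, has rotational dynamics of positive topological entropy.
\end{remark}

\subsection{The main idea in outline}

For a body that spins fast the torque averages out. What survives comes from the complex times $\pm i\sigma$ at which $r=0$. Each of them gives the body one kick per revolution. Near the resonance $n:2$ the period map therefore resembles the standard map
\[
y_1=y+k\sin\theta,\qquad\theta_1=\theta+y_1,
\]
with $k$ of order $n^{3/2}e^{-\sigma n}$ for prograde rotation. We prove such an approximation up to $|\im\theta|=\log(1/k)$, where the kick is of order one.

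Using cones, we then write the two separatrices as graphs $y=Y^\mp(\theta)$ over domains that reach this distant region, and we put $\delta_n=Y^--Y^+$. The zeros of $\delta_n$ are the homoclinic points. We count them in a tall and thin quadrilateral, bounded by a vertical segment, its image under the dynamics, and two short arcs. The contributions of the long sides to the argument principle almost cancel. The short arcs lie where the kick is of order one. There $\delta_n$ has a nonzero limit, which is determined by the semistandard map.

We obtain at most three zeros, counted with multiplicity. On the real cross-section of the quadrilateral the number of zeros is even, and by exactness $\delta_n$ changes sign. So there are two real zeros, and both are simple.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constants never depend on $n$. For a holomorphic function $Z$ we put $Z^*(z)=\overline{Z(\bar z)}$, and we call $Z$ real if $Z^*=Z$. Powers and logarithms are principal. We write
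\[
\Delta^2u(s)=u(s+1)-2u(s)+u(s-1).
\]

The mean of a $2\pi$-periodic function $Z(\theta)$ is denoted by $\langle Z\rangle$. If $Z$ is holomorphic and $|Z|\le1$ for $|\im\theta|\le\ell$, then the decay of the Fourier coefficients gives
\begin{equation}
|Z(\theta)-\langle Z\rangle|\lesssim e^{|\im\theta|-\ell}. \label{eq:fourier}
\end{equation}

We also use the following consequence of the Cauchy estimates and the contraction principle. Suppose that a holomorphic map is $\epsilon$-close to the identity on a convex domain, with $\epsilon$ small. After the domain is shrunk by a fixed amount, the map is $O(\epsilon)$-close to the identity in $C^1$, it is injective, and its image contains the domain shrunk once more.

\subsection{Kepler motion in complex time}

Let $0<\ec<1$. Define $E_0>0$ by $\cosh E_0=1/\ec$, and let
\[
\sigma=E_0-\tanh E_0>0,\qquad
\mathcal S=\mathbb C\setminus\{2\pi j\pm i\tau:\ j\in\mathbb Z,\ \tau\ge\sigma\}.
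\]
The following facts are classical.

\begin{lemma}\label{lem:kepler}
The functions $r$ and $f$ extend to real holomorphic functions on $\mathcal S$, with $r\neq0$, $r(t+2\pi)=r(t)$ and $f(t+2\pi)=f(t)+2\pi$. As $t\to i\sigma$ in $\mathcal S$,
\[
r=\big(2\nu(\sigma+it)\big)^{1/2}(1+o(1)),\qquad re^{-if}\to 2\nu^2/\ec .
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:kepler}.
\end{proof}

\subsection{The semistandard map}

The semistandard map is
\begin{equation}
v_1=v+e^u,\qquad u_1=u+v_1. \label{eq:ssm}
\end{equation}
A solution of $\Delta^2u=e^u$ gives its invariant curve $s\mapsto(u(s),u(s)-u(s-1))$, on which the map acts as $s\mapsto s+1$.

\begin{lemma}\label{lem:inner}
The equation $\Delta^2u=e^u$ has a real solution which, for every $L>0$ and a suitable $R=R(L)$, is holomorphic on $\{\re s\ge-L,\ |s|\ge R\}$ and satisfies there
\[
u(s)=\log2-2\log s-\frac1{4s^2}+O(|s|^{-4}).
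\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:inner}.
\end{proof}

The function $u(-s)$ is a second solution. The next lemma says that the two cannot be too close.

\begin{lemma}\label{lem:borel}
The function $e^{2\pi\tau}|u'(i\tau)+u'(-i\tau)|$ is unbounded as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:borel}.
\end{proof}

\section{Transversality for asymptotically standard maps}\label{sec:criterion}

In this section we assume that the maps are given in suitable coordinates. Such coordinates for the spin-orbit equation are constructed in section \ref{sec:verif}.

\subsection{The criterion}

Let $k_n>0$ tend to zero. We write
\[
k=k_n,\qquad h=\sqrt k,\qquad \kappa=\kappa(\theta)=ke^{|\im\theta|}.
\]

\begin{definition}\label{def:standard}
A sequence of maps $F_n(\theta,y)=(\theta_1,y_1)$, holomorphic on $\{\kappa<1,\ |y|<1\}\subset\mathbb C^2$, is called asymptotically standard if the following hold.
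\begin{enumerate}
\item $F_n$ is real and commutes with the translation by $(2\pi,0)$.
\item There are $\beta\in\mathbb R$ and $\varepsilon_n\to0$ such that, uniformly on the domain,
\begin{equation}
\begin{aligned}
y_1&=y+ke^{-\beta y}\sin\theta+O(\varepsilon_n\kappa),\\
\theta_1&=\theta+y_1-\beta ke^{-\beta y}\cos\theta+O\big(\varepsilon_n(\kappa+|y|)\big).
\end{aligned}\label{eq:standard}
\end{equation}
\item There is a smooth real one-form $\Theta_n$ on $(\mathbb R/2\pi\mathbb Z)\times(-2,2)$, with $d\Theta_n$ nowhere zero, such that $\oint_{F_n(\gamma)}\Theta_n=\oint_\gamma\Theta_n$ for every piecewise smooth closed curve $\gamma$ in $(\mathbb R/2\pi\mathbb Z)\times(-1,1)$.
\end{enumerate}
\end{definition}

For $\beta=0$ and without the error terms, (\ref{eq:standard}) is the standard map.

\begin{theorem}\label{th:criterion}
Let $F_n$ be asymptotically standard. For all large $n$ the map $F_n$ has a real hyperbolic fixed point $(o(1),o(h))$, with multipliers $1\pm h(1+o(1))$. On the real cylinder, each of the two branches of its unstable manifold intersects its stable manifold transversally along at least two orbits.
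\end{theorem}

\begin{proof}
See section \ref{sec:count}. The next two subsections prepare the argument.
\end{proof}

\subsection{Cone conditions for the separatrices}

We write $F=F_n$. In the variables $(\theta,\hat y)=(\theta,y/h)$, on the unit polydisc, (\ref{eq:standard}) gives
\[
h^{-1}(F-\mathrm{id})\to(\hat y,\sin\theta)
\]
uniformly. So for large $n$ there is a unique fixed point near the origin. It is real and tends to the origin. Its multipliers are $1\pm h(1+o(1))$, with eigenvectors $(1,\pm1+o(1))$ in these variables. From now on we translate the coordinates so that this point is $(0,0)$.

Let $\kappa_0>0$ be a small constant. For $n$ large, depending on $\kappa_0$, the map has the form
\begin{equation}
\theta_1=\theta+y+R_1,\qquad y_1=y+k\sin\theta+R_2, \label{eq:pendulum}
\end{equation}
where $R_1,R_2$ vanish at the origin and
\begin{equation}
|R_1|\le\epsilon\sqrt\kappa,\qquad|R_2|\le\epsilon\kappa,\qquad\epsilon=C\sqrt{\kappa_0}, \label{eq:R}
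\end{equation}
for $\kappa\le100\kappa_0$ and $|y|\le10\sqrt\kappa$. Here and in the next proof the constants do not depend on $\kappa_0$.

Near any $\theta_0$, in the variables $(\theta,y/\sqrt{\kappa(\theta_0)})$, the map $F$ is $O(\sqrt\kappa)$-close to the identity. It thus has an inverse, equal to $2\,\mathrm{id}-F+O(\kappa)$ in these variables. Let $\mathcal R(\theta,y)=(-\theta,y)$. It follows that $\mathcal RF^{-1}\mathcal R$ also satisfies (\ref{eq:pendulum}) and (\ref{eq:R}), for $\kappa\le10\kappa_0$ and $|y|\le5\sqrt\kappa$, with a larger $C$.

For $\theta=a+ib$ define
\[
Y_0(\theta)=2h\sin\frac\theta2,\qquad N(\theta)=2|a|+|b|,\qquad
D=\Big\{|a|<\frac{3\pi}2,\ N(\theta)<\log\frac{\kappa_0}k\Big\}.
\]
The graph of $Y_0$ is the separatrix of the pendulum. The set $D$ is a convex hexagon, on which $\kappa<\kappa_0$.

\begin{lemma}\label{lem:graphs}
If $\kappa_0$ is small enough, then for large $n$ there are real holomorphic functions $Y^-$ on $D$ and $Y^+$ on $D+2\pi$ with
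\begin{equation}
|Y^\pm-Y_0|\le\tfrac1{40}|Y_0|. \label{eq:graph-bound}
\end{equation}
The graph of $Y^-$ lies in the unstable manifold of $(0,0)$, and the graph of $Y^+$ lies in the stable manifold of $(2\pi,0)$. A point of either graph is mapped to the same graph whenever $\theta_1$ belongs to its domain.
\end{lemma}

\begin{proof}
Let $\sh=\sinh(N/2)$ and $\ch=\cosh(N/2)$. Since $|\sin(\theta/2)|^2=\sin^2(a/2)+\sinh^2(b/2)$, on $\overline D$ we have
\[
|Y_0|\asymp h\sh,\qquad\sqrt\kappa\asymp h\ch\lesssim\epsilon,\qquad|k\sin\theta|\lesssim h^2\sh\ch .
\]
Put $\mathcal E=y^2-Y_0^2=y^2-2k(1-\cos\theta)$ and consider the cone
\[
\mathcal K=\{(\theta,y):\ \theta\in\overline D,\ |\mathcal E|\le c_0h^2\sh^2,\ |y-Y_0|\le|y+Y_0|\}.
\]
The last condition gives $|y+Y_0|\ge|Y_0|$. So we can fix an absolute constant $c_0>0$ such that $|y-Y_0|\le|Y_0|/40$ on $\mathcal K$. On $\mathcal K$ we have
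\begin{equation}
|R_1|\lesssim\epsilon h\sh,\qquad|R_2|\lesssim\epsilon h^2\sh\ch. \label{eq:R-cone}
\end{equation}
For $N\ge1/2$ this is (\ref{eq:R}). For $N\le1/2$ it follows from (\ref{eq:R}) and the Schwarz lemma on $\{|\theta|<1,\ |y|<5h\}$.

Take $(\theta,y)\in\mathcal K$ with $\theta\ne0$, and let $\Delta\theta=\theta_1-\theta$ and $\Delta y=y_1-y$. For small $\epsilon$,
\begin{equation}
|\Delta\theta-Y_0|\le|Y_0|/20,\qquad|\Delta y|\lesssim h^2\sh\ch. \label{eq:step}
\end{equation}

We first show that $N$ grows. By convexity, $N(\theta_1)\ge N(\theta)+\mathcal L(\Delta\theta)$, where $\mathcal L(z)=2\sgn(a)\re z+\sgn(b)\im z$. We have
\[
\mathcal L(Y_0)=2h\Big(2\sin\frac{|a|}2\cosh\frac b2+\cos\frac a2\sinh\frac{|b|}2\Big).
\]
For $|a|\le\pi$ this equals $2|\re Y_0|+|\im Y_0|$. For $\pi/2\le|a|\le3\pi/2$ we have
\begin{equation}
\sgn(a)\re Y_0\ge|\im Y_0|. \label{eq:outward}
\end{equation}
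Hence $\mathcal L(Y_0)\ge|Y_0|/2$ in all cases, and (\ref{eq:step}) gives
\begin{equation}
N(\theta_1)\ge N(\theta)+|Y_0|/4. \label{eq:N-grows}
\end{equation}
By (\ref{eq:step})--(\ref{eq:N-grows}), if $\theta\in\partial D$ then $\theta_1\notin\overline D$.

Next we show that $(\theta_1,y_1)\in\mathcal K$ whenever $\theta_1\in\overline D$. By the Taylor formula and (\ref{eq:R-cone}), the increment of $\mathcal E$ is
\[
2yR_2-2kR_1\sin\theta+(\Delta y)^2+O(\kappa|\Delta\theta|^2)=O(\epsilon h^3\sh^2\ch).
\]
The function $\sh^2$ is convex in $N$, with derivative $\sh\ch$. By (\ref{eq:N-grows}), the increment of $c_0h^2\sh^2$ is therefore at least a constant times $h^3\sh^2\ch$. So the bound on $\mathcal E$ persists for small $\epsilon$. Both $y$ and $Y_0$ change by $O(h^2\sh\ch)=O(\epsilon|Y_0|)$, so the last condition in $\mathcal K$ persists as well.

It remains to obtain a graph. Let $\lambda>1$ be the unstable multiplier. The local unstable manifold has a real holomorphic parameterization $\Gamma$ with
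\[
F(\Gamma(\zeta))=\Gamma(\lambda\zeta),\qquad\Gamma(0)=0,\qquad\Gamma'(0)=(1,h(1+o(1))).
\]
On a small disc, which may depend on $n$, it takes values in $\mathcal K$. Let $\Omega$ be the open set of those $\zeta\in\mathbb C$ for which, for large $j$, all the points $F^l(\Gamma(\lambda^{-j}\zeta))$, $0\le l\le j$, lie over $D$. Then $\Gamma$ extends to $\Omega$, with values in $\mathcal K$. By (\ref{eq:N-grows}), the set $\Omega$ is bounded, and the first component $\Gamma_\theta$ vanishes only at $\zeta=0$.

The map $\Gamma_\theta:\Omega\to D$ is proper. Indeed, suppose that $\zeta_m\to\zeta$ and that $\Gamma_\theta(\zeta_m)$ stays in a compact subset of $D$. By continuity, the finite orbit associated with $\zeta$ lies in $\mathcal K$ and ends over $D$. None of its earlier points lies over $\partial D$, since the next one would not lie over $\overline D$. Hence $\zeta\in\Omega$.

A proper holomorphic map with a single simple zero has degree one. So $\Gamma_\theta$ is a biholomorphism onto $D$, and $Y^-=\Gamma_y\circ\Gamma_\theta^{-1}$ has the required properties. Every point of its graph is the image of a point of the graph. If $\tilde Y$ is the function obtained in the same way for $\mathcal RF^{-1}\mathcal R$, we can therefore take $Y^+(\theta)=\tilde Y(2\pi-\theta)$.
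\end{proof}

We now define the distance between the separatrices, and the dynamics on the unstable one:
\[
\delta_n=Y^--Y^+,\qquad\Phi(\theta)=\theta_1(\theta,Y^-(\theta)).
\]
We consider them on $\mathcal O=\{|a-\pi|<1/2,\ \kappa<e^{-12}\kappa_0\}$. The unit neighborhood of $\mathcal O$ is contained in $D\cap(D+2\pi)$. For $\theta\in\mathcal O$ and $|y|\le3\sqrt\kappa$, the function $y\mapsto y_1-Y^\pm(\theta_1)$ vanishes at $y=Y^\pm(\theta)$. By the Cauchy estimates its derivative is $1+O(\sqrt\kappa)$. Thus
\begin{equation}
y_1-Y^\pm(\theta_1)=(1+O(\sqrt\kappa))\,(y-Y^\pm(\theta)). \label{eq:sides}
\end{equation}
In particular there is a real holomorphic function $\mu_n$ with
\begin{equation}
\delta_n(\Phi(\theta))=\mu_n(\theta)\delta_n(\theta). \label{eq:cocycle}
\end{equation}
We fix $\kappa_0$ so small that on $\mathcal O$
\begin{equation}
|\mu_n-1|\le\tfrac1{10},\qquad|\Phi'-1|\le\tfrac1{10},\qquad\re(\Phi(\theta)-\theta)>0. \label{eq:Phi}
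\end{equation}
The last inequality follows from (\ref{eq:step}) and (\ref{eq:outward}).

\subsection{The limit separatrices}\label{sec:limit}

To study the lower end of the strip we use the variables
\[
X=i\theta+\log(k/2),\qquad v=iy.
\]
By (\ref{eq:standard}), in these variables $F_n$ converges, locally uniformly on $\{2|e^X|<1,\ |v|<1\}$, to the map
\begin{equation}
v_1=v+e^{X+i\beta v},\qquad X_1=X+v_1-i\beta e^{X+i\beta v}. \label{eq:limit}
\end{equation}
The translation of the fixed point does not affect the limit. The substitution $u=X+i\beta v$ turns (\ref{eq:limit}) into (\ref{eq:ssm}).

The domains $D$ converge to
\[
D_\infty=\{|\im X|<3\pi/2,\ \re X+2|\im X|<\log(\kappa_0/2)\},
\]
and $iY_0\to\sqrt2e^{X/2}$. By (\ref{eq:graph-bound}) and Montel's theorem, every subsequence has a further subsequence along which $iY^-\to V^-$ on $D_\infty$ and $iY^+\to V^+$ on $D_\infty+2\pi i$, locally uniformly. We fix such limits. Their graphs are locally invariant under (\ref{eq:limit}), and
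\[
|V^\pm-\sqrt2e^{X/2}|\le\tfrac1{40}|\sqrt2e^{X/2}|.
\]
Let $X$ be at distance more than $1$ from the boundary of the domain, with $\re X\to-\infty$, and let $v=O(|e^{X/2}|)$. As in (\ref{eq:sides}), and by the Cauchy estimate on a unit disc,
\begin{gather}
v_1-V^\pm(X_1)=\big(1-(V^\pm)'(X)+O(|e^X|)\big)\big(v-V^\pm(X)\big), \label{eq:limit-sides}\\
\big|(V^\pm)'(X)-e^{X/2}/\sqrt2\big|\le\tfrac1{10}\big|e^{X/2}/\sqrt2\big|. \label{eq:slope}
\end{gather}

With $u$ from Lemma \ref{lem:inner}, for $L=30$, define
\begin{gather*}
u^-(s)=u(-s),\qquad u^+(s)=u(s)+2\pi i,\\
v^\pm(s)=u^\pm(s)-u^\pm(s-1),\qquad X^\pm=u^\pm-i\beta v^\pm .
\end{gather*}
The map (\ref{eq:limit}) acts on the curves $(X^\pm,v^\pm)$ as $s\mapsto s+1$. For both signs,
\begin{equation}
v^\pm\sim-2/s,\qquad(X^\pm)'\sim-2/s,\qquad e^{X^\pm/2}/\sqrt2\sim-1/s. \label{eq:asymp}
\end{equation}
On the half-strip $\Sigma=\{|\re s|\le20,\ \im s\ge\tau_0\}$, with $\tau_0$ large, we have $\im X^\pm=\pi+O(1/|s|)$ and $X^+-X^-=O(|s|^{-4})$.

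\begin{lemma}\label{lem:identify}
For large $|s|$ with $\pm\re s\ge-25$ we have $v^\pm(s)=V^\pm(X^\pm(s))$.
\end{lemma}

\begin{proof}
The function $Z^\pm=v^\pm-V^\pm(X^\pm)$ is holomorphic on this connected set and tends to zero at infinity. By (\ref{eq:limit-sides})--(\ref{eq:asymp}),
\[
Z^\pm(s+1)=\Big(1+\frac{1+z(s)}s\Big)Z^\pm(s),\qquad|z(s)|\le\tfrac15 .
\]
For large negative $s$ the factor has modulus less than one. Hence $|Z^-(s)|\le|Z^-(s-j)|\to0$ as $j\to\infty$. For large positive $s$ it has modulus greater than one, and $|Z^+(s)|\le|Z^+(s+j)|\to0$. So $Z^\pm$ vanishes on a half-line, and therefore identically.
\end{proof}

On $\Sigma$ we define the limit of the distance function,
\[
\delta(s)=(V^--V^+)(X^-(s))=v^-(s)-V^+(X^-(s)).
\]
It satisfies $|\delta|\le1$ and, by (\ref{eq:limit-sides}),
\begin{equation}
\delta(s+1)=(1+O(1/|s|))\,\delta(s). \label{eq:almost-periodic}
\end{equation}

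\begin{lemma}\label{lem:winding}
There are arbitrarily large $\tau$ such that $\delta$ has no zeros on the segment from $i\tau$ to $i\tau+1$, and the increment of $\arg\delta$ along it is less than $3\pi$.
\end{lemma}

\begin{proof}
Suppose that this is false. We first show that, for large $\im s$,
\begin{equation}
|\delta(s)|\le e^{-3\pi\im s}\qquad\text{for }|\re s|\le3. \label{eq:too-small}
\end{equation}
We may assume that $\delta\not\equiv0$. By (\ref{eq:almost-periodic}) the increment of the argument is within $o(1)$ of $2\pi\mathbb Z$. So it is at least $4\pi-o(1)$, for all large $\tau$ outside a discrete set. The function
\[
\Lambda(\tau)=\int_0^1\log|\delta(x+i\tau)|\,dx
\]
is continuous. By the Cauchy--Riemann equations, $-\Lambda'(\tau)$ equals this increment outside the discrete set. Hence $\Lambda(\tau)\le-(4\pi-o(1))\tau$.

We apply the sub-mean value inequality to $\log|\delta|\le0$ on the disc of radius $10$ about $s$. A horizontal chord of length $l$ at height $\tau$ contains at least $l-2$ segments $[j,j+1]+i\tau$, with $j\in\mathbb Z$. By (\ref{eq:almost-periodic}), the integral over each of them is $\Lambda(\tau)+o(1)$. These segments fill a fraction at least $1-4/(10\pi)>4/5$ of the disc. Since $\frac45\cdot4\pi>3\pi$, we obtain (\ref{eq:too-small}).

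We now compare the two parameterizations. By Rouch\'e's theorem and (\ref{eq:asymp}), there is a holomorphic function $\chi(s)=O(|s|^{-3})$ with $X^-(s)=X^+(s+\chi(s))$. By Lemma \ref{lem:identify},
\begin{equation}
v^-(s)=v^+(s+\chi(s))+\delta(s). \label{eq:compare}
\end{equation}
Applying the map (\ref{eq:limit}), which is Lipschitz here, we get
\[
X^+(s+1+\chi(s+1))=X^-(s+1)=X^+(s+1+\chi(s))+O(|\delta(s)|).
\]
Hence
\begin{equation}
\chi(s+1)-\chi(s)=O(|s|e^{-3\pi\im s})\qquad\text{for }|\re s|\le1. \label{eq:chi}
\end{equation}
For $|\re s|\le1/4$ the residue theorem gives
\[
\chi(s)=\oint\frac{\chi(\zeta)\,d\zeta}{e^{2\pi i(\zeta-s)}-1}.
\]
The contour is the boundary of $\{|\re\zeta|\le1/2,\ \im\zeta\ge\tau_1\}$, with a fixed large $\tau_1$. There is no contribution from infinity, since $\chi\to0$. The bottom side contributes $O(e^{-2\pi\im s})$. On the two vertical sides the kernel takes equal values, of modulus at most $e^{-2\pi\im(s-\zeta)}$. By (\ref{eq:chi}) they also contribute $O(e^{-2\pi\im s})$ together.

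Thus $\chi=O(e^{-2\pi\im s})$. By (\ref{eq:compare}), $u^-(s)=u^+(s+\chi(s))+i\beta\delta(s)$, so $u^+-u^-=O(e^{-2\pi\im s})$ for $|\re s|\le1/4$. The Cauchy estimate gives $u'(i\tau)+u'(-i\tau)=O(e^{-2\pi\tau})$. This contradicts Lemma \ref{lem:borel}.
\end{proof}

\subsection{Proof of the criterion}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
The fixed point was found above. The maps $-F_n(-\theta,-y)$ are asymptotically standard, with $-\beta$ in place of $\beta$, and this change of variables exchanges the branches. So we only treat the branch with $y>0$. It is enough to prove the claim for large $n$ along a subsequence as in section \ref{sec:limit}, since every subsequence contains one.

We first construct the quadrilateral. Fix a large $\tau$ from Lemma \ref{lem:winding}, and consider the arc $X^-([i\tau,i\tau+1])$. In the variable $\theta$ it lies well inside $\mathcal O$. By (\ref{eq:asymp}) we have $d\theta/ds\sim2/\tau$ on it, so it is almost horizontal and runs from left to right.

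The function $V^--V^+$ has no zeros on this arc, so $\delta_n\not\equiv0$ for large $n$. We can therefore choose points $\theta_n$, whose $X$-coordinates tend to $X^-(i\tau)$, such that $\delta_n$ has no zeros on the vertical segment $J_n$ from $\theta_n$ to $\bar\theta_n$. By (\ref{eq:cocycle}) it has no zeros on $\Phi(J_n)$ either. By Lemma \ref{lem:identify}, the $X$-coordinates of $\Phi(\theta_n)$ tend to $X^-(i\tau+1)$. We move our arc by an affine map of $X$, which tends to the identity, to an arc $\gamma_n$ from $\theta_n$ to $\Phi(\theta_n)$. For large $n$ the function $\delta_n$ has no zeros on $\gamma_n$, and the increment $w_n$ of its argument along $\gamma_n$ is less than $3\pi$.

The arcs $\gamma_n$, $\Phi(J_n)$, $\bar\gamma_n$ and $J_n$ form a Jordan curve. Indeed, by (\ref{eq:Phi}) the arc $\Phi(J_n)$ is almost vertical and lies strictly to the right of $J_n$. An almost vertical arc and an almost horizontal arc with a common endpoint do not meet elsewhere. The interior of the curve contains the real interval $(a_0,\Phi(a_0))$, where $a_0=\re\theta_n$.

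We now count the zeros. As $\delta_n$ is real, each of the two short sides contributes $w_n$ to the increment of $\arg\delta_n$ along the positively oriented curve. By (\ref{eq:cocycle}), the long sides together contribute the increment of $\arg\mu_n$ along $J_n$. By (\ref{eq:Phi}) this is less than $1$. The total is less than $6\pi+1$, so there are at most three zeros inside, counted with multiplicity. The numbers $\delta_n(a_0)$ and $\delta_n(\Phi(a_0))$ have the same sign. Hence the number of zeros in $(a_0,\Phi(a_0))$, counted with multiplicity, is even, and so it is at most two.

Finally we show that $\delta_n$ changes sign on this interval. Suppose that it does not. By (\ref{eq:cocycle}) it then does not change sign on $[a_0,\Phi^2(a_0)]$. Let $I_0$ be the real vertical segment that joins the two graphs over $a_0$. Let $\gamma$ be the closed curve on the real cylinder made of the graph of $Y^-$ over $[0,a_0]$, the segment $I_0$, and the graph of $Y^+$ over $[a_0,2\pi]$.

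The image $F(I_0)$ is a simple arc, since $\partial y_1/\partial y$ is close to one. By (\ref{eq:sides}) it joins the two graphs and lies between them. By (\ref{eq:pendulum}) and (\ref{eq:graph-bound}) it lies over $(a_0,\Phi^2(a_0))$. So the cycle $F(\gamma)-\gamma$ bounds the part of the region between the graphs that is cut off by $I_0$ and $F(I_0)$. This part has positive area. Since $\delta_n$ does not change sign, the cycle goes around all its components in the same direction. By the Stokes theorem $\oint_{F(\gamma)}\Theta_n\ne\oint_\gamma\Theta_n$, which contradicts Definition \ref{def:standard}.

It follows that $\delta_n$ has two simple zeros in $(a_0,\Phi(a_0))$. They are transversal intersections of the two graphs. They lie in one fundamental domain of the unstable branch, so they belong to different orbits.
\end{proof}

\section{Verification of assumptions for the spin-orbit equation}\label{sec:verif}

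\subsection{Definitions and setup}

We fix $0<\ec<1$, $\alpha\ne0$ and the direction of rotation $\varsigma=\pm1$. The constants may depend on these data. Put $x=2\varsigma\vartheta+\pi$ if $\alpha>0$, and $x=2\varsigma\vartheta$ if $\alpha<0$. Then (\ref{eq:spin-orbit}) becomes
\begin{equation}
\ddot x=\rho(t)\sin(x-g(t)),\qquad\rho=|\alpha|r^{-3},\qquad g=2\varsigma f. \label{eq:x}
\end{equation}
By Lemma \ref{lem:kepler}, as $t\to i\sigma$,
\begin{equation}
|\rho|\asymp|\sigma+it|^{-3/2},\qquad\rho e^{-ig}=c_*(\sigma+it)^{-p}(1+o(1)), \label{eq:singularity}
\end{equation}
where
\[
p=\tfrac32+\varsigma,\qquad c_*=|\alpha|(2\nu^2/\ec)^{2\varsigma}(2\nu)^{-p}>0.
\]

Let $t_\pm=\pi\pm i(\sigma+\pi)$. Let $H$ be the closed convex hexagon whose vertices are $t_\pm$ and the four singular points $\pm i\sigma$, $2\pi\pm i\sigma$. Let $d(t)$ be the distance to these four points. Apart from them $H$ lies in $\mathcal S$, so on $H$
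\[
|\rho|\lesssim d^{-3/2},\qquad|\dot g|\lesssim d^{-1}.
\]
For a large constant $K$ put $t_n=i(\sigma-K/n)$. Let $H_n\subset H$ be the hexagon with vertices $t_\pm$, $\pm t_n$ and $2\pi\pm t_n$. For large $n$ we have $d\ge K/(2n)$ on $H_n$. We fix $K$ so that $|\dot g|\le n/4$ there. For a complex frequency $\omega$ with $|\omega-n|<n/4$, define the phase
\[
\psi(t)=\omega t-g(t).
\]
Then $|\dot\psi-n|\le n/2$ on $H_n$. Consider a segment from $t$ to $s$ in $H_n$ whose direction is within $\pi/4$ of the upward vertical. Since $1/\sqrt2-1/2>1/5$,
\begin{equation}
\im(\psi(s)-\psi(t))\ge n|s-t|/5. \label{eq:monotone}
\end{equation}
This applies along the segments from $t_-$ to $t$ and from $t$ to $t_+$, for any $t\in H_n$.

We also need estimates on the segment from $\pi$ to $t\in H_n$. The convex set $H$ contains the unit disc about $\pi$. Hence $d(s)\gtrsim|s-t|+1/n$ on this segment, and
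\begin{equation}
\sup_{H_n}|\rho|\lesssim n^{3/2},\qquad\int_\pi^t|\rho(s)||ds|\lesssim n^{1/2},\qquad\int_\pi^t|t-s||\rho(s)||ds|\lesssim1. \label{eq:rho}
\end{equation}

\subsection{Fast rotations between two singularities}

We look for solutions of the form $x=\theta+\omega t+U(\theta+\psi(t),t,\omega)$. Let $\mathcal X$ be the Banach algebra of the series
\[
Z=\sum_{j\in\mathbb Z}Z_j(t,\omega)e^{ij\varphi},\qquad\|Z\|=\sum_je^{3|j|}\sup|Z_j|<\infty.
\]
The $Z_j$ are continuous on $H_n\times\{|\omega-n|<n/4\}$ and holomorphic in the interior. We write $\tilde Z=Z-Z_0$. The operator $\mathcal D=\partial_t+\dot\psi\,\partial_\varphi$ has the right inverse
\[
(\mathcal IZ)_j(t)=\int_{s_j}^te^{ij(\psi(s)-\psi(t))}Z_j(s)\,ds,
\]
where $s_j=t_+$ for $j>0$, $s_j=t_-$ for $j<0$, and $s_0=\pi$. By (\ref{eq:monotone}),
\begin{equation}
\|\mathcal I\tilde Z\|\le5\|\tilde Z\|/n. \label{eq:I}
\end{equation}

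\begin{lemma}\label{lem:rotations}
For large $n$ there are real $U,W\in\mathcal X$ with $\mathcal DU=W$ and $\mathcal DW=\rho\sin(\varphi+U)$, such that
\[
\|U\|\lesssim n^{-1/2},\qquad\|W\|\lesssim n^{1/2},\qquad\|W-\mathcal I[\rho\sin\varphi]\|\lesssim1.
\]
\end{lemma}

\begin{proof}
We solve $U=\mathcal TU$, where $\mathcal TU=\mathcal I^2[\rho\sin(\varphi+U)]$. On the unit ball the map $U\mapsto\sin(\varphi+U)$ is bounded and Lipschitz. The functions $\sin(\varphi+U_0)$ and $\cos(\varphi+U_0)$ have zero mean in $\varphi$. So the mean of $\sin(\varphi+U)$ is $O(\|\tilde U\|)$, and its derivative in a direction $Z$ is $O(\|\tilde Z\|+\|\tilde U\|\|Z_0\|)$.

By (\ref{eq:rho}) and (\ref{eq:I}), there is $C_1$ such that on the unit ball
\[
\|\widetilde{\mathcal TU}\|\le C_1n^{-1/2},\qquad\|(\mathcal TU)_0\|\le C_1\|\tilde U\|.
\]
Thus $\mathcal T$ preserves the convex set $\{\|\tilde U\|\le C_1n^{-1/2},\ \|U_0\|\le C_1^2n^{-1/2}\}$. On this set its derivative $\mathcal T'$ satisfies
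\[
\|\widetilde{\mathcal T'Z}\|\lesssim n^{-1/2}\|Z\|,\qquad\|(\mathcal T'Z)_0\|\lesssim\|\tilde Z\|+n^{-1/2}\|Z_0\|.
\]
In the norm $\|\tilde Z\|+n^{-1/4}\|Z_0\|$ the map is therefore a contraction, with constant $O(n^{-1/4})$. It commutes with $Z\mapsto Z^*$, so its fixed point $U$ is real.

We put $W=\mathcal I[\rho\sin(\varphi+U)]$. By (\ref{eq:rho}) and (\ref{eq:I}), $\|\mathcal I[\rho Z]\|\lesssim n^{1/2}\|Z\|$. This gives both bounds on $W$.
\end{proof}

We obtain two families of solutions of (\ref{eq:x}), one on each side of the imaginary axis:
\begin{align*}
x^R(t;\theta,\omega)&=\theta+\omega t+U(\theta+\psi(t),t,\omega),&&t\in H_n,\\
x^L(t;\theta,\omega)&=\theta+\omega t+U(\theta+\psi(t),t+2\pi,\omega),&&t\in H_n-2\pi.
\end{align*}
They are defined when $|\im(\theta+\psi(t))|<3$. Their velocities are $\omega+W$, with the same arguments. Since $g(t+2\pi)=g(t)+4\pi\varsigma$,
\begin{equation}
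x^R(t+2\pi;\theta,\omega)=x^L(t;\theta+2\pi\omega,\omega). \label{eq:period}
\end{equation}
We denote by $\Psi^R(\theta,\omega)$ and $\Psi^L(\theta,\omega)$ the values of $(x,\dot x)$ for these solutions at $t=0$.

\subsection{The transition map}

The two families can be compared on the common side $[-t_n,t_n]$ of their domains. The leading term of their difference is given by
\[
M(\omega)=\int_{t_+-2\pi}^{t_+}\rho(t)e^{i\psi(t)}dt,
\]
where the path consists of two segments that meet at $t_n$. We substitute $\sigma+it=\zeta/n$. The path then tends to a Hankel contour, made of the rays from $\zeta=K$ in the directions $e^{\pm3\pi i/4}$. By (\ref{eq:singularity}), dominated convergence and Hankel's formula for $1/\Gamma(p)$, we have, uniformly for $|\omega-n|<1$,
\begin{equation}
M(\omega)=M_ne^{-\sigma(\omega-n)}(1+o(1)),\qquad M_n=\frac{2\pi c_*}{\Gamma(p)}\,n^{p-1}e^{-\sigma n}>0. \label{eq:M}
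\end{equation}
The same formula holds for $M^*$. Let $\ell=\im(nt_n-g(t_n))-\sigma$. By (\ref{eq:singularity}) we have $|e^{ig(t_n)}|\asymp n^{3/2-p}$, so
\begin{equation}
M_ne^\ell\asymp n^{1/2}. \label{eq:ell}
\end{equation}

\begin{lemma}\label{lem:transition}
For large $n$ there are real holomorphic functions $A,B$ on $\{|\im\theta|\le\ell,\ |\omega-n|<1\}$, $2\pi$-periodic in $\theta$, such that for real $\theta$
\begin{equation}
\Psi^L(\theta,\omega)=\Psi^R(\theta+A,\omega+B). \label{eq:transition}
\end{equation}
They satisfy $\langle A\rangle=O(n^{-1/2})$ and
\begin{align}
A&=\langle A\rangle-\frac\sigma2\big(Me^{i\theta}+M^*e^{-i\theta}\big)+O\big(n^{-1/2}M_ne^{|\im\theta|}\big),\label{eq:A}\\
B&=\frac1{2i}\big(Me^{i\theta}-M^*e^{-i\theta}\big)+O\big(n^{-1/2}M_ne^{|\im\theta|}\big).\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Fix $t\in[-t_n,t_n]$ and let $\varphi=\theta+\psi(t)$. We write $U^R,W^R$ for $U,W$ at time $t$, and $U^L,W^L$ for $U,W$ at time $t+2\pi$. For each family the map
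\begin{equation}
(\varphi,\omega/n)\mapsto(x-g,\dot x/n)=(\varphi+U^{L,R},\ \omega/n+W^{L,R}/n) \label{eq:chart}
\end{equation}
is $O(n^{-1/2})$-close to the identity on $\{|\im\varphi|<3,\ |\omega/n-1|<1/4\}$. It is thus injective on $\{|\im\varphi|<2,\ |\omega/n-1|<1/8\}$.

Let $|\im\varphi|<1$ and $|\omega-n|<1$. There is a unique pair $(\hat\varphi,\hat\omega)$ in the domain of injectivity for which the right solution has the same data at time $t$ as $x^L(\cdot\,;\theta,\omega)$. It satisfies $\hat\varphi-\varphi=O(n^{-1/2})$ and $\hat\omega-\omega=O(n^{1/2})$. We denote the parameters of this right solution by $(\theta+A,\omega+B)$. Then
\begin{equation}
B=O(n^{1/2}),\qquad A+tB=\hat\varphi-\varphi=O(n^{-1/2}). \label{eq:rough}
\end{equation}

We check that $A$ and $B$ do not depend on $t$. By (\ref{eq:monotone}), the function $\im\psi$ increases along $[-t_n,t_n]$. So for given $(\theta,\omega)$ the admissible times form an interval. Two solutions with the same data at one time agree at nearby times. By the injectivity of (\ref{eq:chart}), the pair $(A,B)$ is locally constant on this interval, and hence constant. The range of $\im\psi$ contains $[-\ell,\ell]$. Therefore $A$ and $B$ are defined and holomorphic for $|\im\theta|\le\ell$. They are real and periodic by uniqueness. Taking $t=0$ gives (\ref{eq:transition}), and
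\begin{equation}
A=O(n^{-1/2})\qquad\text{for }|\im\theta|<1. \label{eq:A-real}
\end{equation}

We now find the leading terms. By the Cauchy estimates, $W^R(\hat\varphi,\hat\omega)-W^R(\varphi,\omega)=O(1)$. Equality of the velocities thus gives $B=(W^L-W^R)(\varphi,\omega)+O(1)$. By Lemma \ref{lem:rotations},
\[
W^R=\frac{e^{i\theta}}{2i}\int_{t_+}^t\rho e^{i\psi}ds-\frac{e^{-i\theta}}{2i}\int_{t_-}^t\rho e^{-i\psi}ds+O(1).
\]
The same formula holds for $W^L$, with $t_\pm-2\pi$ in place of $t_\pm$. Hence, on the whole strip,
\begin{equation}
B=\frac1{2i}\big(Me^{i\theta}-M^*e^{-i\theta}\big)+O(1). \label{eq:B-rough}
\end{equation}
On the line $\im\theta=\mp\ell$ we can take $t=\pm i\sigma+O(1/n)$, by (\ref{eq:monotone}). Then (\ref{eq:rough}) gives $A=\mp i\sigma B+O(1)$, and so
\begin{equation}
A=-\frac\sigma2\big(Me^{i\theta}+M^*e^{-i\theta}\big)+O(1) \label{eq:A-rough}
\end{equation}
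on both lines. By the maximum principle this holds between them as well. We apply (\ref{eq:fourier}) to the remainders in (\ref{eq:B-rough}) and (\ref{eq:A-rough}), and use (\ref{eq:ell}). This proves (\ref{eq:A}), and it proves (\ref{eq:B}) with $B-\langle B\rangle$ in place of $B$.

It remains to show that $\langle B\rangle=O(n^{-1/2}M_n)$. Let $C_\omega$ be the circle $(\mathbb R/2\pi\mathbb Z)\times\{\omega\}$. The flow of (\ref{eq:x}) preserves the integral of $\dot x\,dx$ over closed curves on the cylinder. By (\ref{eq:period}), for real $\omega$ it carries $\Psi^R(C_\omega)$ to $\Psi^L(C_\omega)$. So the integrals over these two curves agree for real $\omega$, and by analyticity for all $|\omega-n|<1$.

We use (\ref{eq:transition}) and apply the Stokes theorem to $(\theta,z)\mapsto\Psi^R(\theta+zA,\omega+zB)$, with $z\in[0,1]$. This gives
\[
\int_0^{2\pi}\!\!\int_0^1\det D\Psi^R\cdot\big[(1+z\partial_\theta A)B-zA\,\partial_\theta B\big]\,dz\,d\theta=0.
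\]
Here $\det D\Psi^R=1+O(n^{-1/2})$ by (\ref{eq:chart}), and $A,\partial_\theta A=O(n^{-1/2})$ by (\ref{eq:A-real}). We already know that $B-\langle B\rangle$ and $\partial_\theta B$ are $O(M_n)$ for real $\theta$. Hence
\[
|\langle B\rangle|\lesssim n^{-1/2}\big(|\langle B\rangle|+M_n\big),
\]
which gives the required bound.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $m=\varsigma n$. By (\ref{eq:chart}), $\Psi^L$ is an analytic embedding of the real annulus $\{|\omega-n|<1\}$ into the cylinder $(x\bmod2\pi,\dot x)$. By (\ref{eq:transition}) and (\ref{eq:period}), in these coordinates the period map is
\[
\omega_1=\omega+B,\qquad\theta_1=\theta+A+2\pi(\omega_1-n).
\]
We have chosen the lift for which fixed points correspond to solutions with $x(t+2\pi)=x(t)+2\pi n$, that is, $\vartheta(t+2\pi)=\vartheta(t)+\pi m$.

Since $\langle A\rangle=O(n^{-1/2})$, the equation $2\pi(\omega-n)+\langle A\rangle(\omega)=0$ has a real solution $\omega_*=n+O(n^{-1/2})$. We put
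\[
y=2\pi(\omega-\omega_*),\qquad k_n=2\pi M_n,\qquad\beta=\frac\sigma{2\pi},
\]
and denote by $F_n$ the period map in the variables $(\theta,y)$. Then
\[
y_1=y+2\pi B,\qquad\theta_1=\theta+y_1+A-\langle A\rangle(\omega_*).
\]
By (\ref{eq:ell}), for large $n$ the set $\{\kappa<1,\ |y|<1\}$ lies in the domain of Lemma \ref{lem:transition}. On this set the Cauchy estimate gives $\langle A\rangle(\omega)-\langle A\rangle(\omega_*)=O(n^{-1/2}|y|)$. By (\ref{eq:M}), both $2\pi M$ and $2\pi M^*$ are equal to $k_ne^{-\beta y}(1+o(1))$. So (\ref{eq:A}) and (\ref{eq:B}) give (\ref{eq:standard}).

The map $F_n$ is real and commutes with the translation by $(2\pi,0)$. The third condition of Definition \ref{def:standard} holds with $\Theta_n$ equal to the pullback of $\dot x\,dx$ by $\Psi^L$. Thus $F_n$ is asymptotically standard, for each of the two signs $\varsigma$, and the claim follows from Theorem \ref{th:criterion}.
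\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\ec\alpha\ne0$. The Smale--Birkhoff theorem states that if a diffeomorphism has a transversal homoclinic point, then some iterate has a compact hyperbolic set on which it is conjugate to the full shift on two symbols (see for example \cite[Section 6.5]{KH}). So Theorem \ref{th:main} gives the second statement, and the third follows.

Let $G$ be a first integral as in the fourth statement. We work with the lift of $P$ to the plane. For $z$ on the unstable curve of a solution from Theorem \ref{th:main}, the backward orbit of $z$ approaches the orbit of that solution. As a function on the phase space, $G$ is $2\pi$-periodic in the angle $\vartheta$, so $G(\cdot,0)$ is constant on this curve. By the inclination lemma, the curve accumulates in $C^1$ on a translate of the local unstable manifold. Every short segment that crosses this translate transversally meets the curve infinitely often. By analyticity $G(\cdot,0)$ takes the same constant value on all such segments. They fill an open set, so $G$ is constant.

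If $\alpha=0$, then $\dot\vartheta$ is a first integral. If $\ec=0$, then so is $\frac12(\dot\vartheta-1)^2-\frac\alpha4\cos(2\vartheta-2t)$. In both cases $P$ is a time shift of an autonomous Hamiltonian flow with one degree of freedom. It has zero entropy on compact invariant sets, so the last three statements fail.
\end{proof}

\begin{remark}
The proof also gives the multipliers of the solutions in Theorem \ref{th:main}. They are $1\pm\sqrt{2\pi M_n}\,(1+o(1))$, where $n=|m|$ and $M_n$ is given by (\ref{eq:M}) with $\varsigma=\sgn m$.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:kepler}}\label{app:kepler}

\begin{proof}
The critical points of $E\mapsto E-\ec\sin E$ are $2\pi j\pm iE_0$, and the critical values are $2\pi j\pm i\sigma$. We continue $E(t)$ along a smooth path in $\mathcal S$. By (\ref{eq:kepler}),
\[
(1-r)^2=\ec^2-(E-t)^2,
\]
so $|dE/dt|=1/|r|\le1$ whenever $|E|$ is large. Hence $E$ stays bounded. It cannot approach a critical point, since the critical values are not in $\mathcal S$. So the continuation never stops. As $\mathcal S$ is simply connected, $E$, $r$ and $f=\int_0^t\nu r^{-2}ds$ are holomorphic on it, and $r\ne0$. Reality, the periodicity relations and (\ref{eq:kepler}) extend from the real axis.

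As $E$ runs along the imaginary axis from $0$ to $iE_0$, the time $t$ runs monotonically from $0$ to $i\sigma$. Thus near $i\sigma$ the function $E(t)$ is a local inverse branch at the critical point $iE_0$, and $E(t)\to iE_0$ as $t\to i\sigma$ in $\mathcal S$. We have $\ec\sin(iE_0)=i\nu$, so
\[
\frac{d}{dt}r^2=2\ec\sin E\to2i\nu .
\]
Hence $r^2=2\nu(\sigma+it)(1+o(1))$. The branch of the root is principal, because $r>0$ on $[0,i\sigma)$. Finally, (\ref{eq:kepler}) gives $re^{-if}\to1/\ec-\ec+\nu^2/\ec=2\nu^2/\ec$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:inner}}\label{app:inner}

\begin{proof}
Let $u_0=\log2-2\log s-1/(4s^2)$. Both $\Delta^2u_0$ and $e^{u_0}$ are equal to $2s^{-2}-\frac12s^{-4}+O(|s|^{-6})$. On $\Pi=\{\re s\ge0,\ |s|\ge R\}$ we look for $u=u_0+\phi$, where
\[
\phi(s)=\sum_{j\ge1}j\,\big(e^{u_0+\phi}-\Delta^2u_0\big)(s+j).
\]
Any solution of this equation gives a solution of $\Delta^2u=e^u$. On $\Pi$, as $R\to\infty$,
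\[
\sum_{j\ge1}\frac j{|s+j|^6}\le\sum_{j\ge1}\frac j{(|s|^2+j^2)^3}=\frac{1+o(1)}{4|s|^4}.
\]
We use the norm $\sup_\Pi|s|^4|\phi|$. On a fixed ball, $|e^{u_0+\phi}|\le(2+o(1))|s|^{-2}$. So the right hand side has Lipschitz constant at most $\frac12+o(1)$, and its norm at $\phi=0$ is bounded uniformly in $R$. For a large ball and a large $R$ it is a contraction. Its fixed point is real.

The formula $u(s)=2u(s+1)-u(s+2)+e^{u(s+1)}$ extends $u$ by one unit to the left, for large $|\im s|$. It preserves the estimate $u-u_0=O(|s|^{-4})$. Finitely many such steps complete the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:borel}}\label{app:borel}

\begin{proof}
Let $z=-u'$ and $w=e^u$. Then
\begin{equation}
-w'=\Delta^2z=zw. \label{eq:zw}
\end{equation}
On $\Pi$, with a large $R$, we have $w=O(|s|^{-2})$ and $z=2/s+q(s)$, with $q=O(|s|^{-3})$. So for large $\re s$ the functions $z$ and $w$ are Laplace transforms of continuous real functions $\hat z,\hat w$ on $[0,\infty)$. Here
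\[
\hat z(\xi)=2+\frac1{2\pi i}\int_{\partial\Pi}e^{s\xi}q(s)\,ds,
\]
with the contour oriented upwards. Equation (\ref{eq:zw}) becomes
\begin{equation}
\xi\hat w(\xi)=(2\cosh\xi-2)\hat z(\xi)=\int_0^\xi\hat z(\xi-\xi')\hat w(\xi')\,d\xi'. \label{eq:convolution}
\end{equation}

For $\xi\ge0$ the integral of $e^{s\xi}q(-s)$ over $-\partial\Pi$ vanishes, as we see by closing the contour on the left. We add it to the integral above. Let $\gamma_R$ be the right half of the circle $|s|=R$. We obtain
\[
\hat z(\xi)=2+\frac1{\pi i}\int_{\gamma_R}\cosh(s\xi)q(s)\,ds-\frac1\pi\int_R^\infty\cos(\tau\xi)\big(u'(i\tau)+u'(-i\tau)\big)\,d\tau .
\]

Suppose that $u'(i\tau)+u'(-i\tau)=O(e^{-2\pi\tau})$. The formula then extends $\hat z$ to a holomorphic function on $|\im\xi|<2\pi$, which is even and real. Thus $Q(\eta)=\hat z(i\eta)$ is real valued on $[0,2\pi)$, and
\begin{equation}
|Q(\eta)|\lesssim(2\pi-\eta)^{-1}. \label{eq:Q-bound}
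\end{equation}
Closing $\partial\Pi$ on the right shows that $Q(0)=2$. By analytic continuation, (\ref{eq:convolution}) gives
\begin{equation}
4\sin^2\frac\eta2\;Q(\eta)=\int_0^\eta Q(\eta-\eta')\,Q(\eta')\,\frac{4\sin^2(\eta'/2)}{\eta'}\,d\eta'. \label{eq:positive}
\end{equation}

At a first zero of $Q$ in $(0,2\pi)$ the right hand side would be positive. Hence $Q>0$ on $[0,2\pi)$. For $\eta\in[5,2\pi)$ the part of the integral over $\eta'\in[2,3]$ is then bounded below by a positive constant. But by (\ref{eq:Q-bound}) the left hand side of (\ref{eq:positive}) tends to zero as $\eta\to2\pi$. This contradiction proves the lemma.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BFGS} I. Baldom\'a, E. Fontich, M. Guardia, T.M. Seara, \emph{Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results}, J. Differential Equations 253 (2012), 3304--3439.

\bibitem{Bel} V.V. Beletsky, \emph{Motion of an Artificial Satellite about its Center of Mass}, Nauka, Moscow, 1965 (Russian).

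\bibitem{Bur} A.A. Burov, \emph{Nonintegrability of the equation of plane oscillations of a satellite in an elliptic orbit}, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. (1984), no. 1, 71--73 (Russian).

\bibitem{CZ} M.J. Capi\'nski, P. Zgliczy\'nski, \emph{Beyond the Melnikov method: a computer assisted approach}, J. Differential Equations 262 (2017), 365--417.

\bibitem{Ch} B.V. Chirikov, \emph{A universal instability of many-dimensional oscillator systems}, Phys. Rep. 52 (1979), 263--379.

\bibitem{Gel} V. Gelfreich, \emph{A proof of the exponentially small transversality of the separatrices for the standard map}, Comm. Math. Phys. 201 (1999), 155--216.

\bibitem{GS} V. Gelfreich, D. Sauzin, \emph{Borel summation and splitting of separatrices for the H\'enon map}, Ann. Inst. Fourier 51 (2001), 513--567.

\bibitem{GZ} A. Gierzkiewicz, P. Zgliczy\'nski, \emph{A computer-assisted proof of symbolic dynamics in Hyperion's inner rotation model}, arXiv:1901.05499 (2019).

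\bibitem{GP} P. Goldreich, S. Peale, \emph{Spin-orbit coupling in the solar system}, Astron. J. 71 (1966), 425--438.

\bibitem{HM} V. Hakim, K. Mallick, \emph{Exponentially small splitting of separatrices, matching in the complex plane and Borel summation}, Nonlinearity 6 (1993), 57--70.

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{KMS} U. Kirchgraber, U. Manz, D. Stoffer, \emph{Rigorous proof of chaotic behaviour in a dumbbell satellite model}, J. Math. Anal. Appl. 251 (2000), 897--911.

\bibitem{Laz} V.F. Lazutkin, \emph{Splitting of separatrices for the Chirikov standard map}, VINITI preprint (1984); English translation: J. Math. Sci. 128 (2005), 2687--2705.

\bibitem{Sur} Yu.B. Suris, \emph{On the complex separatrices of some standard-like maps}, Nonlinearity 7 (1994), 1225--1236.

\bibitem{WPM} J. Wisdom, S.J. Peale, F. Mignard, \emph{The chaotic rotation of Hyperion}, Icarus 58 (1984), 137--152.

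\end{thebibliography}
\end{document}
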